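\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbf{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Tr}{\mathcal{T}r}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\Sur}{\mathsf{Surfaces}}
\newcommand{\wl}{w_1,\ldots,w_\ell}
\newcommand{\q}{\mathbf{q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ct}{\chi^{(2)}}

\title{Matrix Group Integrals and a Complex of Level Arcs:\\
a Short Proof of the Magee--Puder Formula}
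\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Magee and Puder showed that the expected product of traces of free words in
independent Haar-random unitary matrices is a sum over surfaces mapping to a
bouquet of circles. Each surface is weighted by the $L^2$-Euler characteristic
of a subgroup of its mapping class group. We give a short proof of this theorem,
in full generality, by induction on the total length of the words.

The two sides of the formula satisfy the same recursion, which eliminates one
chosen letter. For the integrals, the recursion is a telescoping series of
projections. For the surfaces, it expresses the contractibility of a complex of
arcs issuing from the chosen letter. Neither the Weingarten function nor the
complex of transverse maps is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\F_r$ be the free group with basis $B$, where $|B|=r$, and let $\U(n)$ be
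the unitary group. Substituting independent Haar-random matrices
$A=(A_x)_{x\in B}$ for the generators turns every $w\in\F_r$ into a random
unitary matrix $w(A)$. Magee and Puder \cite{MP19} found a topological formula
for the moments of these random matrices. The purpose of this paper is to give a
simpler proof of their formula. We first recall the objects that appear in it.

\subsubsection*{Expected trace}

For $\wl\in\F_r$, some of which may be trivial, put
\[
\Tr_{\wl}(n)=\int_{\U(n)^B}\tr\bigl(w_1(A)\bigr)\cdots\tr\bigl(w_\ell(A)\bigr)\,dA .
\]
We write $L_x$ for the total number of occurrences of $x^{+1}$ in the reduced
words $\wl$.

\subsubsection*{Surfaces and their stabilizers}

Let $R$ be a bouquet of $r$ oriented circles with wedge point $o$, so that
$\pi_1(R,o)=\F_r$. Consider a compact oriented surface $\Sigma$, possibly
disconnected, without closed components, and with $\ell$ boundary circles
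carrying marked points $v_1,\ldots,v_\ell$. A pair $(\Sigma,f)$ is
\emph{admissible} for $\wl$ if $f\colon\Sigma\to R$ sends each $v_i$ to $o$ and
sends the oriented boundary loop at $v_i$ to a loop representing $w_i$. Two
admissible pairs are \emph{equivalent} if some orientation-preserving
homeomorphism matches the marked points and carries one map to the other, up to
homotopy relative to those points. The set of equivalence classes is denoted
$\Sur(\wl)$.

The mapping class group $\MCG(\Sigma)$ is taken relative to $\partial\Sigma$. It
acts on the homotopy classes of maps relative to the marked points, and
$\MCG(f)$ denotes the stabilizer of the class of $f$.

For a group $G$ with $L^2$-Betti numbers $b_i^{(2)}(G)\in[0,\infty]$, let
$h(G)=\sum_i b_i^{(2)}(G)$. When $h(G)$ is finite, the \emph{$L^2$-Euler
characteristic} of $G$ is $\ct(G)=\sum_i(-1)^ib_i^{(2)}(G)$.

\subsubsection*{Main result}

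\begin{thm}[Magee--Puder]\label{thm:main}
Let $\wl\in\F_r$ and let $n\ge\max_{x\in B}L_x$ be a positive integer. With both
sums taken over $[(\Sigma,f)]\in\Sur(\wl)$, the following hold.
\begin{enumerate}
\item[(a)] $\sum h(\MCG(f))\,n^{\chi(\Sigma)}<\infty$.
\item[(b)] Each $\ct(\MCG(f))$ is defined and is an integer. For every $\chi_0$,
it is non-zero for only finitely many classes with $\chi(\Sigma)=\chi_0$.
\item[(c)] $\displaystyle
\Tr_{\wl}(n)=\sum\ct\bigl(\MCG(f)\bigr)\,n^{\chi(\Sigma)}$.
\end{enumerate}
\end{thm}

Parts (b) and (c) are \cite[Theorems 1.4 and 1.7]{MP19}, with the range of $n$
given there. Part (a) is included because it carries the induction. It also shows
that the series in (c) converges absolutely throughout that range.

\subsubsection*{The recursion}

Represent the words by a map $\varphi$ from a union of circles to $R$. Choose one
occurrence $P$ of a generator $x$, and let $Q_1,\ldots,Q_L$ be the occurrences of
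$x^{-1}$. For a sequence $\q=(q_0,\ldots,q_k)$, form a new map $\varphi_\q$ by
reconnecting $P$ with $Q_{q_0},\ldots,Q_{q_k}$ at $k+1$ successive heights
(Definition \ref{def:cut}). Call $\q$ \emph{reduced} if its consecutive entries
differ. In that case $\varphi_\q$ represents words of smaller total length. We
show that each side of (c), as a function $X$ of $\varphi$, satisfies
\begin{equation}\label{eq:rec}
X_\varphi(n)=\sum_{\q=(q_0,\ldots,q_k)\ \mathrm{reduced}}
(-1)^k\,n^{-k-1}\,X_{\varphi_\q}(n).
\end{equation}
On the topological side, the term of $\q$ comes from cutting surfaces along $k+1$
disjoint arcs that run from $P$ to $Q_{q_0},\ldots,Q_{q_k}$. Such a family of
arcs is a $k$-simplex of a contractible complex, which accounts for the sign.
Each cut raises the Euler characteristic by one, which accounts for the power of
$n$.

\subsubsection*{An example}

Take $w=(xyx^{-1}y^{-1})^2$ and $n\ge2$, and let $P$ be the first letter. There
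are two reduced sequences of each length. Those of odd length yield the pairs
$(y,\,y^{-2}xyx^{-1})$ and $(y^{-1},\,y^2x^{-1}y^{-1}x)$, whose integrals vanish.
Those of even length yield the word $y^2x^{-1}y^{-2}x$ and the triple
$(y,\,y^{-1},\,y^{-1}xyx^{-1})$, whose integrals both equal $2/n$. So
\eqref{eq:rec} gives
\[
\Tr_w(n)=-\frac4n\bigl(n^{-2}+n^{-4}+\cdots\bigr)=\frac{-4}{n^3-n},
\]
in agreement with \cite[Table 1]{MP19}.

\subsection{Related lines of work}

\paragraph{I. The original proof.}
In \cite{MP19} the integral is expanded, through the Weingarten calculus, as a
sum over sequences of matchings of all the letters. These sequences are
identified with the free orbits of cells in a polysimplicial complex of
transverse maps. The hardest step is the contractibility of that complex. It
requires a second poset of transverse maps, a subdivision comparing the two, a
filtration by depth, and a sequence of surgeries that must be shown to respect
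the order. We know of no other proof of the theorem. The sequel \cite{MP24}
treats orthogonal and symplectic groups, again starting from the Weingarten
calculus.

We use no result of \cite{MP19}, but we keep two of its ideas. One is to compute
$\ct$ from an action on a contractible complex. The other is to discard unwanted
stabilizers by means of Dehn twists and the theorem of Cheeger and Gromov. Our
level arcs are also close relatives of the null-arcs of \cite{MP19} and of the
preimage arcs used by Culler \cite{Cul81}.

The saving comes from following just one component of each level set. Closed
curves and complementary zones, which make the surgeries delicate, never enter.
The stabilizers that contribute are then no longer trivial, but they are the
groups $\MCG(f')$ of shorter words, so induction takes care of them.

\paragraph{II. Complexes of curves and arcs.}
Cutting along arcs in order to argue by induction on mapping class groups is a
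standard method, due to Harer \cite{Har85}. Our contractibility argument is
modeled on the second proof in Hatcher's note \cite{Hat08} on the cyclic cycle
complex, a variant of the complex of Bestvina, Bux and Margalit \cite{BBM10}.
Hatcher extends a family of maps to the circle over a ball, takes preimages of
regular values, and then reduces the resulting cycles. For our complex no
reduction step is needed.

\paragraph{III. Recursions for unitary integrals.}
Removing one matrix entry at a time goes back to Weingarten \cite{Wei78} and
Samuel \cite{Sam80}, and is developed by Collins and Matsumoto \cite{CM17}.
Theorem \ref{thm:integrals} below is a form of the Jucys--Murphy expansion of the
Weingarten function \cite{Nov08}, arranged to fit the topology. For two
projections, the series in its proof is Aronszajn's \cite{Aro50}.

\subsection{Paper organization}

Section \ref{sec:integrals} proves \eqref{eq:rec} for the integrals. Section
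\ref{sec:complex} defines the complex of level arcs and proves that it is
contractible. Section \ref{sec:action} describes its orbits and stabilizers and
proves Theorem \ref{thm:main}. Section \ref{sec:further} draws two further
consequences from the same induction. The outside results needed for the main
theorem are Schur--Weyl duality, the basic isotopy properties of arcs (Fact
\ref{fact:arcs}), and general properties of $L^2$-Betti numbers (Section
\ref{sec:L2}).

\section{A recursive formula for $\Tr_{\wl}(n)$}\label{sec:integrals}

We first dispose of the unbalanced case.

\begin{claim}\label{claim:balanced}
If some generator $x$ has non-zero total exponent in $\wl$, then
$\Tr_{\wl}(n)=0$ and $\Sur(\wl)$ is empty.
\end{claim}

\begin{proof}
Multiplying $A_x$ by a unit scalar $\zeta$ preserves Haar measure and multiplies
the integrand by a non-zero power of $\zeta$. This gives the first assertion. The
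second holds because $\partial\Sigma$ is null-homologous in $\Sigma$.
\end{proof}

\subsection{Reconnecting the words}\label{sec:setup}

A \emph{boundary datum} is a map $\varphi\colon C\to R$, where $C$ is a closed
oriented $1$-manifold. The components of $C$ determine conjugacy classes in
$\F_r$, and we write $\Tr_\varphi(n)$ for the corresponding integral. We say that
$\varphi$ \emph{spells} $\wl$ if $C$ has $\ell$ components and the $i$th one runs
through the letters of the reduced word $w_i$ at constant speed. If $w_i=1$, that
component is mapped to $o$.

The following notation is fixed from now on. Suppose that $\varphi$ spells words
that are not all trivial and in which every generator has total exponent zero.
Choose $x\in B$ with $L:=L_x\ge1$. Let $E$ be the $x$-circle of $R$ with $o$
removed, identified with $(0,1)$ according to its orientation. We call the points
of $E$ \emph{levels}. The set $\varphi^{-1}(E)$ consists of $2L$ open intervals,
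called \emph{strands}, of which $L$ ascend and $L$ descend. Choose an ascending
strand $P$, and let $Q_1,\ldots,Q_L$ be the descending strands. Write $P(t)$ and
$Q_q(t)$ for their points at level $t$.

\begin{defn}\label{def:cut}
A \emph{type} is a sequence $\q=(q_0,\ldots,q_k)$ in $\{1,\ldots,L\}$, with
$k=k(\q)\ge0$. It is \emph{reduced} if $q_j\neq q_{j+1}$ for all $j<k$.

Fix levels $t_0<\cdots<t_k$. For each $j$, cut $C$ at $P(t_j)$ and at
$Q_{q_j}(t_j)$ and insert two segments, both mapped to $t_j$. One segment joins
the two loose ends below level $t_j$, and the other joins the two loose ends
above it. This respects orientations and produces a boundary datum
$\varphi_\q\colon C_\q\to R$.
\end{defn}

There are $L(L-1)^k$ reduced types of length $k+1$, so
\begin{equation}\label{eq:geom}
\sum_{\q\ \mathrm{reduced}}n^{-k(\q)}<\infty\qquad\text{whenever }n\ge L.
\end{equation}

\begin{lem}\label{lem:shorter}
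If $\q$ is reduced, then $\varphi_\q$ is homotopic to a datum that spells words of
smaller total length, with none of the numbers $L_y$ increased. Up to homotopy and
reparametrization, the reduced types yield only finitely many data.
\end{lem}

\begin{proof}
We claim that $\varphi_\q^{-1}(E)$ consists of the $L-1$ ascending strands other
than $P$, of $L-1$ paths from $1$ to $0$, of a path with both ends at $0$, and of
a path from the top of $Q_{q_k}$ to the top of $P$. This is clear for $k=0$.
Appending $q_{k+1}\ne q_k$ reconnects the last of these paths with the path from
$1$ to $0$ that begins at the top of $Q_{q_{k+1}}$. The result is again one path
of each of these two kinds, which proves the claim.

The two paths that turn back can be homotoped to $o$. This removes one $x$ and one
$x^{-1}$, and free reduction can only remove more letters. Since
$\varphi_\q^{-1}(E)$ contains no circles, the homotopy class of $\varphi_\q$ is
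determined by the way in which the $4L$ ends of the strands are paired. There are
finitely many pairings.
\end{proof}

\subsection{A telescoping series of projections}

\begin{thm}\label{thm:integrals}
For $n\ge L$, the integrals $\Tr_\varphi(n)$ satisfy \eqref{eq:rec}.
\end{thm}

\begin{proof}
Let $W=(\mathbb{C}^n)^{\otimes2L}$, with one factor for each strand. For
$U\in\U(n)$, let $\rho(U)$ act on $W$ by $U$ on the ascending factors and by
$\overline U$ on the descending ones. Expand the product of traces in matrix
entries. A strand with index $i$ at its bottom and index $j$ at its top
contributes $(A_x)_{ij}$ if it ascends, and
$(A_x^{-1})_{ji}=\overline{(A_x)_{ij}}$ if it descends. So the product of traces
equals $\lambda(\rho(A_x))$, where $\lambda$ is a linear functional on
$\operatorname{End}(W)$ that depends only on the other matrices.

Define $e_q\in\operatorname{End}(W)$ by
\[
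(e_q)_{\mathbf i\mathbf j}=\delta_{i_P,\,i_{Q_q}}\;\delta_{j_P,\,j_{Q_q}}
\prod_{\text{other strands }S}\delta_{i_S,\,j_S}.
\]
This matrix identifies indices exactly as Definition \ref{def:cut} joins the
loose ends at one level. Hence $\lambda(e_{q_0}\cdots e_{q_k}\rho(A_x))$ is the
product of traces associated with $\varphi_\q$, where $A_x^{\pm1}$ is read off at
each crossing of a fixed level above $t_k$.

The operator $\pi_q=e_q/n$ is an orthogonal projection. For $q\ne q'$, summing
over the middle indices gives $e_qe_{q'}=s_{qq'}e_{q'}$, where $s_{qq'}$ is the
unitary that swaps the factors $Q_q$ and $Q_{q'}$. Therefore
$\|\pi_{q_0}\cdots\pi_{q_k}\|=n^{-k}$ for reduced $\q$. By \eqref{eq:geom}, the
series
\[
\Pi=\sum_{\q\ \mathrm{reduced}}(-1)^{k}\,\pi_{q_0}\cdots\pi_{q_k}
\]
converges absolutely. In the product $\Pi\pi_q$, the term of each sequence $\q$
that does not end in $q$ cancels the term of $(\q,q)$. Only the term of the
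sequence $(q)$ is left, so $\Pi\pi_q=\pi_q$ for every $q$.

By Schur--Weyl duality \cite[Section 5.3]{GW09}, the $\U(n)$-invariant vectors of
$W$ are spanned by the tensors with coordinates $\prod_S\delta_{i_S,\,i_{m(S)}}$,
where $m$ is a bijection from the ascending strands to the descending ones. Such a
tensor lies in the image of $\pi_q$, where $Q_q=m(P)$. So $\Pi$ fixes every
invariant vector. The image of $\mathcal E=\int\rho(U)\,dU$ consists of invariant
vectors, and thus
\[
\mathcal E=\Pi\mathcal E=\sum_{\q\ \mathrm{reduced}}
(-1)^kn^{-k-1}\,e_{q_0}\cdots e_{q_k}\,\mathcal E .
\]
Now apply the expectation of $\lambda$ over the remaining matrices.
\end{proof}

\section{A complex of level arcs}\label{sec:complex}

\subsection{Maps and arcs}\label{sec:maps}

Spaces of maps carry the compact-open topology. Surfaces, arcs and homeomorphisms
of surfaces may be taken smooth, while maps to $R$ are only assumed continuous.

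\begin{lem}\label{lem:convex}
Let $f\colon\Sigma\to R$, and let $V\subseteq Y\subseteq\Sigma$ be such that $V$
meets every path component of $Y$ and of $\Sigma$. The space of maps that agree
with $f$ on $Y$ and are homotopic to $f$ relative to $V$ is contractible. In
particular, each of these maps is homotopic to $f$ relative to $Y$.
\end{lem}

\begin{proof}
Let $g$ be such a map and let $s\in\Sigma$. Under a homotopy from $f$ to $g$
relative to $V$, the point $s$ traces a path from $f(s)$ to $g(s)$. For any path
$\gamma$ from $V$ to $s$, this track is homotopic relative to its endpoints to
$(f\circ\gamma)^{-1}\cdot(g\circ\gamma)$. Its class therefore depends only on $g$
and $s$, varies continuously with them, and is trivial for $s\in Y$. The universal
cover of $R$ is a tree, so the class contains a unique geodesic. Moving $g(s)$
back to $f(s)$ along this geodesic contracts the space.
\end{proof}

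For an arbitrary boundary datum $\varphi\colon C\to R$, let $\Sur(\varphi)$ be the
set of classes of pairs $(\Sigma,f)$ in which $\Sigma$ is compact and oriented,
has no closed components, and satisfies $\partial\Sigma=C$ and $f|_C=\varphi$.
Here both homeomorphisms and homotopies are taken relative to $C$, also in the
definition of $\MCG(f)$.

If $\varphi$ spells $\wl$, this recovers $\Sur(\wl)$ and the same stabilizers.
Indeed, an admissible map can be homotoped so that it equals $\varphi$ on the
boundary. An equivalence can be isotoped to be the identity there. Finally, Lemma
\ref{lem:convex} with $V=\{v_1,\ldots,v_\ell\}$ and $Y=C$ turns homotopies
relative to the marked points into homotopies relative to $C$.

Attaching a homotopy from $\varphi$ to $\varphi'$ as a collar gives a bijection
$\Sur(\varphi)\to\Sur(\varphi')$ that preserves $\chi(\Sigma)$ and $\MCG(f)$. The
reverse homotopy gives its inverse. Thus the sums in Theorem \ref{thm:main}, like
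the integral, depend only on the homotopy class of $\varphi$.

Arcs are properly embedded, and their homotopies fix the endpoints unless we say
otherwise. A \emph{system} is a finite family of disjoint arcs. We need the
following standard properties \cite{Eps66}, \cite[Chapters 1--3]{FM12}.

\begin{fact}\label{fact:arcs}
\begin{enumerate}
\item[(i)] Finitely many arcs with distinct endpoints can be replaced by homotopic
arcs so that any two that have disjoint representatives are disjoint.
\item[(ii)] If corresponding arcs of two systems are homotopic, then the systems
are related by an ambient isotopy that fixes $\partial\Sigma$.
\item[(iii)] If $\Sigma'$ is obtained by cutting $\Sigma$ along a system, then
gluing maps $\MCG(\Sigma')$ isomorphically onto the stabilizer in $\MCG(\Sigma)$
of the isotopy class of the system.
\end{enumerate}
\end{fact}

For (i), take geodesics in a hyperbolic metric with strictly convex boundary. For
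(ii), apply Epstein's theorem that homotopic arcs are isotopic to one arc at a
time, noting that $\Sigma'\to\Sigma$ is injective on homotopy classes of paths
with given endpoints. The same injectivity, with (ii) and Alexander's lemma, gives
the injectivity in (iii). Surjectivity in (iii) is isotopy extension.

\subsection{The complex}

We return to the notation of Section \ref{sec:setup} and fix
$[(\Sigma,f)]\in\Sur(\varphi)$.

\begin{defn}
A \emph{level arc}, of level $t$ and type $q$, is an arc $\alpha$ from $P(t)$ to
$Q_q(t)$ such that the loop $f\circ\alpha$ is null-homotopic. Two level arcs are
\emph{parallel} if they have the same type $q$ and are homotopic through paths
from $P$ to $Q_q$. The simplicial complex $\A=\A(\Sigma,f)$ has the parallelism
classes of level arcs as vertices. A set of vertices spans a simplex if it can be
represented by a system of level arcs.
\end{defn}

Parallel level arcs of the same level are homotopic, because the strands are
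contractible. A system of level arcs can be moved to any other levels that are in
the same order: use an ambient isotopy, supported in a collar, that moves all the
strands in the same way. We call this \emph{sliding}. It takes each level arc to a
parallel level arc, because $E$ is contractible.

\begin{lem}\label{lem:order}
There is a linear order on the vertices of $\A$ such that, whenever $\alpha$ and
$\alpha'$ are disjoint level arcs and $\alpha$ has the lower level,
$[\alpha]\le[\alpha']$.
\end{lem}

\begin{proof}
Fix a lift $\widetilde P$ of $P$ to the universal cover of the component of
$\Sigma$ that contains it. Every level arc lifts to an arc from $\widetilde P$ to
a lift of a descending strand, and two level arcs are parallel exactly when they
reach the same lift. The universal cover embeds in a closed disc with its boundary
on the boundary circle. Order the lifts of the descending strands as they are met
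when going around this circle from $\widetilde P$ in the direction of decreasing
level. Disjoint arcs have disjoint lifts, whose endpoints are unlinked on the
circle. The lemma follows.
\end{proof}

\subsection{Contractibility of the complex of level arcs}

Let $M$ be the space of maps $\Sigma\to R$ that are homotopic to $f$ relative to
$C$. It is contractible by Lemma \ref{lem:convex}.

\begin{lem}\label{lem:sard}
For every $g\in M$ and every non-empty open interval $I\subseteq E$, there is a
level arc $\beta$ with $g(\beta)\subset I$.
\end{lem}

\begin{proof}
On the open set $O=g^{-1}(I)$, regard $g$ as a real-valued function. It is smooth
and has no critical points on $O\cap C$. Let $\varepsilon$ be a quarter of the
length of $I$. Choose a smooth $g'\colon O\to\mathbb R$ that equals $g$ on
$O\cap C$ and satisfies $|g'-g|<\varepsilon$. By Sard's theorem, $g'$ has a
regular value $t\in I$ at distance more than $\varepsilon$ from both ends of $I$.

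The set $(g')^{-1}(t)$ is closed in the compact set
$g^{-1}([t-\varepsilon,t+\varepsilon])$. It is therefore a compact $1$-manifold,
whose boundary consists of the $2L$ points of level $t$ on the strands. It is
co-oriented by $g'$ and $\Sigma$ is oriented, so each of its arcs joins an
ascending strand to a descending one. Let $\beta$ be the arc that starts at
$P(t)$. The loop $g\circ\beta$ lies in $I$, so it is null-homotopic, and hence so
is $f\circ\beta$.
\end{proof}

\begin{thm}\label{thm:contractible}
The complex $\A$ is contractible.
\end{thm}

\begin{proof}
By Lemma \ref{lem:sard}, $\A$ is non-empty. By Whitehead's theorem, it suffices to
show that the inclusion of every non-empty finite subcomplex $K$ is
null-homotopic. We convert $K$ into a family of maps, extend the family over the
cone on $K$, and convert it back into arcs.

\smallskip\noindent\emph{Step 1: representatives.}
Give the vertices $v$ of $K$ levels $t_v$ that increase strictly with the order of
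Lemma \ref{lem:order}, and represent $v$ by a level arc $\alpha_v$ of level $t_v$.
Adjacent vertices $v<v'$ have disjoint representatives. The levels of these are in
the same order as $t_v$ and $t_{v'}$, so we can slide them to $t_v$ and $t_{v'}$.
By Fact \ref{fact:arcs}(i), we may therefore assume that $\alpha_v$ and
$\alpha_{v'}$ are disjoint whenever $v$ and $v'$ are adjacent in $K$.

\smallskip\noindent\emph{Step 2: from arcs to maps.}
For a simplex $\sigma$ of $K$, let
\[
M_\sigma=\{g\in M:\ g(\alpha_v)=\{t_v\}\text{ for all }v\in\sigma\}.
\]
These arcs are disjoint and the loops $f\circ\alpha_v$ are null-homotopic, so
$M_\sigma$ is non-empty by homotopy extension. It is then contractible by Lemma
\ref{lem:convex}, with $V=C$ and $Y=C\cup\bigcup_{v\in\sigma}\alpha_v$. Also,
$M_{\sigma'}\subseteq M_\sigma$ when $\sigma\subseteq\sigma'$.

By induction on skeleta, we can thus define a continuous map $K\to M$,
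$z\mapsto g_z$, that sends each simplex $\sigma_0\subset\cdots\subset\sigma_j$ of
the barycentric subdivision into $M_{\sigma_0}$. For $z$ in the interior of such a
simplex, let $v(z)$ be a vertex of $\sigma_0$. Then $v(z)$ belongs to the smallest
simplex of $K$ that contains $z$, and
\begin{equation}\label{eq:pin}
g_z(\alpha_{v(z)})=\{t_{v(z)}\}.
\end{equation}
Since $M$ is contractible, the family $g_z$ extends continuously over the cone $D$
on $K$.

\smallskip\noindent\emph{Step 3: from maps to arcs.}
Let $d=\dim D$. Choose disjoint open intervals $I_0,\ldots,I_d\subset E$ that
contain none of the levels $t_v$. Fix $c\in\{0,\ldots,d\}$. As $\beta$ ranges over
the level arcs, the sets $\{z\in D: g_z(\beta)\subset I_c\}$ are open, and they
cover $D$ by Lemma \ref{lem:sard}. Take an iterated barycentric subdivision $D'$
of the compact complex $D$, so fine that every closed vertex star lies in a member
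of each of these $d+1$ covers.

Each vertex $u$ of $D'$ is the barycenter of a simplex of the preceding
subdivision. Let $c(u)$ be the dimension of that simplex, so that adjacent
vertices have different values of $c$. Choose a level arc $\beta_u$ such that
\begin{equation}\label{eq:star}
g_z(\beta_u)\subset I_{c(u)}\qquad\text{for all $z$ in the closed star of $u$.}
\end{equation}
If $u$ and $u'$ are adjacent, then $g_{u'}$ maps $\beta_u$ and $\beta_{u'}$ into
disjoint intervals, so these arcs are disjoint. Hence $u\mapsto[\beta_u]$ defines
a simplicial map $\psi\colon D'\to\A$.

\smallskip\noindent\emph{Step 4: comparison.}
Let $K'\subset D'$ be the induced subdivision of $K$. Let $\tau$ be a simplex of
$K'$, contained in a simplex $\sigma$ of $K$. For each vertex $u$ of $\tau$ we
have $v(u)\in\sigma$. So $u\mapsto v(u)$ defines a simplicial map
$\psi_0\colon K'\to\A$ that is linearly homotopic to the inclusion of $K$.

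For any vertices $u,u'$ of $\tau$, possibly equal, \eqref{eq:pin} and
\eqref{eq:star} show that $g_{u'}$ maps $\beta_u$ into $I_{c(u)}$ and maps
$\alpha_{v(u')}$ to a point outside $I_{c(u)}$. These two arcs are therefore
disjoint. It follows that $\psi(\tau)\cup\psi_0(\tau)$ is a simplex of $\A$, so
$\psi_0$ is linearly homotopic to $\psi|_{K'}$. The latter map extends over the
cone, and so it is null-homotopic.
\end{proof}

\section{The action of $\MCG(f)$ on the complex of level arcs}\label{sec:action}

\subsection{$L^2$-Betti numbers and $L^2$-Euler characteristics}\label{sec:L2}

Let $\N(G)$ be the von Neumann algebra of a group $G$, and let $\dim$ be
L\"uck's dimension function on $\N(G)$-modules. By definition,
$b_i^{(2)}(G)=\dim H_i(G;\N(G))$.

\begin{fact}\label{fact:L2}
\begin{enumerate}
\item[(i)] The dimension is additive on short exact sequences and on arbitrary
direct sums \cite[Theorem 6.7]{Luc02}.
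\item[(ii)] If $G'\le G$, then $\dim H_i(G';\N(G))=b_i^{(2)}(G')$
\cite[Theorem 6.54(7)]{Luc02}.
\item[(iii)] If $G$ has an infinite amenable normal subgroup, then $h(G)=0$
\cite{CG86}, \cite[Theorem 7.2]{Luc02}.
\end{enumerate}
\end{fact}

The next lemma is the $L^2$ form of a familiar formula for Euler characteristics
\cite[Section IX.7]{Bro82}. We include the proof because we must allow infinitely
many orbits.

\begin{lem}\label{lem:euler}
Let $G$ act on a contractible simplicial complex so that the stabilizer $G_\sigma$
of each simplex $\sigma$ fixes it pointwise. Let $\sigma$ range over
representatives of the orbits of simplices. Then
$h(G)\le\sum_\sigma h(G_\sigma)$. If this sum is finite, then
\[
\ct(G)=\sum_\sigma(-1)^{\dim\sigma}\ct(G_\sigma).
\]
\end{lem}

\begin{proof}
The action gives a first-quadrant spectral sequence of $\N(G)$-modules
\cite[Section VII.7]{Bro82}
\[
E^1_{kj}=\bigoplus_{\dim\sigma=k}H_j(G_\sigma;\N(G))
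\ \Longrightarrow\ H_{k+j}(G;\N(G)).
\]
By Fact \ref{fact:L2}(i) and (ii),
$\dim E^1_{kj}=\sum_{\dim\sigma=k}b_j^{(2)}(G_\sigma)$. Each $E^\infty_{kj}$ is a
subquotient of $E^1_{kj}$, which gives the inequality. Now suppose that the sum is
finite. Each differential removes equal dimensions from two terms whose total
degrees differ by one, and the total dimension removed is finite. So the
alternating sums of dimensions on $E^1$ and on $E^\infty$ agree.
\end{proof}

\begin{lem}\label{lem:twist}
Suppose that $f\colon\Sigma\to R$ is null-homotopic on a boundary circle, and that
the component of $\Sigma$ containing this circle is not a disc. Then
$h(\MCG(f))=0$.
\end{lem}

\begin{proof}
The Dehn twist along a curve parallel to this circle is central in $\MCG(\Sigma)$
and has infinite order \cite[Chapter 3]{FM12}. After a homotopy relative to the
boundary, $f$ is constant on an annulus supporting the twist. So the twist lies in
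$\MCG(f)$, and Fact \ref{fact:L2}(iii) applies.
\end{proof}

\subsection{Orbits and stabilizers}

The group $\MCG(f)$ acts on $\A(\Sigma,f)$, since its elements take level arcs to
level arcs of the same level and type. By Lemma \ref{lem:order} the action
preserves the order of the vertices of each simplex. So the stabilizer of a
simplex fixes it pointwise. The \emph{type} of a simplex is the sequence of the
types of its vertices, listed in increasing order.

Let $\sigma$ be a simplex of type $\q=(q_0,\ldots,q_k)$, and let
$t_0<\cdots<t_k$ be the levels of Definition \ref{def:cut}. By sliding, $\sigma$
is represented by a system of level arcs
\begin{equation}\label{eq:system}
\alpha_0,\ldots,\alpha_k,\qquad
\alpha_j\text{ running from }P(t_j)\text{ to }Q_{q_j}(t_j).
\end{equation}
By Fact \ref{fact:arcs}(ii), this system is unique up to isotopy relative to $C$.
Homotope $f$ relative to $C$ so that it is constant on each $\alpha_j$, and cut
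along the arcs. The two sides of $\alpha_j$ become the two segments inserted at
level $t_j$ in Definition \ref{def:cut}. We obtain a pair
$(\Sigma_\sigma,f_\sigma)$ with boundary datum $\varphi_\q$, and
\begin{equation}\label{eq:chi}
\chi(\Sigma_\sigma)=\chi(\Sigma)+k+1 .
\end{equation}

\begin{prop}\label{prop:cut}
\begin{enumerate}
\item[(i)] The stabilizer $\MCG(f)_\sigma$ is isomorphic to $\MCG(f_\sigma)$.
\item[(ii)] If the type of $\sigma$ is not reduced, then $h(\MCG(f)_\sigma)=0$.
\item[(iii)] For each reduced type $\q$, cutting gives a bijection
\[
\coprod_{[(\Sigma,f)]\in\Sur(\varphi)}
\bigl\{\MCG(f)\text{-orbits of simplices of type }\q\bigr\}
\ \longrightarrow\ \Sur(\varphi_\q).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y=C\cup\alpha_0\cup\cdots\cup\alpha_k$. By Lemma \ref{lem:convex}, two maps
that are constant on each arc and homotopic relative to $C$ are homotopic relative
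to $Y$. A homotopy relative to $Y$ is the same thing as a homotopy on
$\Sigma_\sigma$ relative to its boundary. We use this in (i) and (iii).

(i) By Fact \ref{fact:arcs}(iii), the subgroup of $\MCG(\Sigma)$ that fixes the
system is $\MCG(\Sigma_\sigma)$. By the preceding paragraph, an element of this
subgroup fixes the class of $f$ exactly when it fixes the class of $f_\sigma$.

(ii) Suppose that $q_j=q_{j+1}$. The parts of $P$ and $Q_{q_j}$ between levels
$t_j$ and $t_{j+1}$, together with one side of each of $\alpha_j$ and
$\alpha_{j+1}$, form a boundary circle of $\Sigma_\sigma$. This circle is mapped
into $E$. It does not bound a disc, because $\alpha_j$ and $\alpha_{j+1}$ are not
parallel. Apply Lemma \ref{lem:twist} and (i).

(iii) When $\q$ is reduced, every system of level arcs of the form
\eqref{eq:system} represents a simplex of type $\q$. Indeed, the classes of its
arcs increase weakly by Lemma \ref{lem:order}, and consecutive classes have
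different types, so all of them are distinct. The left-hand side is therefore the
set of triples consisting of $\Sigma$, $f$ and such a system, up to equivalences
that respect the isotopy class of the system.

Such an equivalence can be isotoped to match the two systems. By the first
paragraph it then induces an equivalence of the cut pairs, so the map is well
defined. Conversely, given a pair with boundary datum $\varphi_\q$, glue together
the two segments inserted at each level. This gives an oriented surface with
boundary $C$, a map extending $\varphi$, and a system of the form
\eqref{eq:system} on whose arcs the map is constant. No closed component arises,
since every circle of $C_\q$ contains part of $C$. Equivalences and homotopies
glue as well, and gluing is inverse to cutting.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For a boundary datum $\varphi$, write
\[
H_\varphi(n)=\sum h(\MCG(f))\,n^{\chi(\Sigma)}\in[0,\infty],\qquad
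Z_\varphi(n)=\sum\ct(\MCG(f))\,n^{\chi(\Sigma)},
\]
with both sums over $\Sur(\varphi)$. The second sum is defined, and converges
absolutely, when the first is finite. Let $\varphi$ spell $\wl$. We use induction
on the total length of the words, for all $\ell$ at once.

Suppose first that all the words are trivial. Since $\pi_2(R)=0$, there is exactly
one class in which $\Sigma$ is a union of $\ell$ discs, and its mapping class
group is trivial. Every other class has $h(\MCG(f))=0$ by Lemma \ref{lem:twist}.
So $H_\varphi(n)=Z_\varphi(n)=n^\ell=\Tr_\varphi(n)$, and the theorem holds.

By Claim \ref{claim:balanced}, we may now assume that we are in the setting of
Section \ref{sec:setup}. By Lemma \ref{lem:shorter} and homotopy invariance, the
theorem holds for $\varphi_\q$, with the same $n$, whenever $\q$ is reduced.
Moreover, the finite numbers $H_{\varphi_\q}(n)$ take only finitely many values.

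Theorem \ref{thm:contractible} allows us to apply Lemma \ref{lem:euler} to the
action of $\MCG(f)$ on $\A(\Sigma,f)$. Multiply its inequality by
$n^{\chi(\Sigma)}$ and sum over $\Sur(\varphi)$. Proposition \ref{prop:cut},
\eqref{eq:chi} and \eqref{eq:geom} give
\[
H_\varphi(n)\ \le\ \sum_{[(\Sigma,f)]}\ \sum_\sigma
h\bigl(\MCG(f)_\sigma\bigr)\,n^{\chi(\Sigma)}
\ =\ \sum_{\q\ \mathrm{reduced}}n^{-k(\q)-1}H_{\varphi_\q}(n)\ <\ \infty .
\]
This proves (a). It also shows that the second part of Lemma \ref{lem:euler}
applies to every $(\Sigma,f)$, so that
\begin{equation}\label{eq:single}
\ct(\MCG(f))=\sum_{\sigma\text{ of reduced type}}
(-1)^{\dim\sigma}\,\ct(\MCG(f_\sigma)),
\end{equation}
where $\sigma$ ranges over representatives of the orbits. By induction, the
right-hand side is an absolutely convergent sum of integers, and so it is an
integer. By (a), the absolute values of the integers $\ct(\MCG(f))$ with
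$\chi(\Sigma)=\chi_0$ have a finite sum. Hence only finitely many of them are
non-zero, which proves (b).

Finally, multiply \eqref{eq:single} by $n^{\chi(\Sigma)}$ and sum over
$\Sur(\varphi)$. The bound above permits us to rearrange, and we get
\begin{equation}\label{eq:Zrec}
Z_\varphi(n)=\sum_{\q\ \mathrm{reduced}}(-1)^{k(\q)}n^{-k(\q)-1}Z_{\varphi_\q}(n).
\end{equation}
By induction, $Z_{\varphi_\q}(n)=\Tr_{\varphi_\q}(n)$. So the right-hand side
equals $\Tr_\varphi(n)$ by Theorem \ref{thm:integrals}. This proves (c).\qed

\section{Further consequences}\label{sec:further}

\subsection{Incompressible maps}

A pair $(\Sigma,f)$ is \emph{incompressible} if every simple closed curve whose
image under $f$ is null-homotopic is itself null-homotopic. The same induction
recovers \cite[Theorem 1.6]{MP19}.

\begin{cor}
For every $\varphi$, the set $\Sur(\varphi)$ contains only finitely many
incompressible classes. For each of them, $\MCG(f)$ has a finite classifying
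complex, whose Euler characteristic is $\ct(\MCG(f))$.
\end{cor}

\begin{proof}
If all the words are trivial, only the union of discs is incompressible.
Otherwise, let $\sigma$ be a simplex of $\A(\Sigma,f)$ for an incompressible pair.
Then $(\Sigma_\sigma,f_\sigma)$ is incompressible, because
$\Sigma_\sigma\to\Sigma$ is $\pi_1$-injective. In particular the type of $\sigma$
is reduced, by the proof of Proposition \ref{prop:cut}(ii). Since $\A$ always has
a vertex, Proposition \ref{prop:cut}(iii) and induction give the first assertion.

By Lemma \ref{lem:shorter} and induction, $\chi(\Sigma_\sigma)$ is bounded above,
so \eqref{eq:chi} bounds $\dim\sigma$. Thus $\MCG(f)$ acts on the contractible
complex $\A$ with finitely many orbits of simplices. By induction, each stabilizer
has a finite classifying complex. A group with such an action itself has a finite
classifying complex \cite[Section 7.3]{Geo08}, which we may take to be simplicial.
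Lemma \ref{lem:euler}, applied to its universal cover, identifies the two Euler
characteristics.
\end{proof}

\subsection{Rationality}

Question 4 in \cite[Section 6]{MP19} asks whether the rationality of
$\Tr_{\wl}(n)$ can be deduced from the topological formula. The recursion gives
one such deduction.

\begin{cor}
For $n\ge\max_xL_x$, the sum $Z_\varphi(n)$ is given by an element of
$\mathbb Q(n)$.
\end{cor}

\begin{proof}
The proof of \eqref{eq:Zrec} does not use integrals. Consider the pairing of the
ends of the strands associated with a reduced type $\q$ in Lemma
\ref{lem:shorter}. It determines $Z_{\varphi_\q}$, the last entry $q_k$, and the
pairing of each reduced extension $(\q,q)$. Let $T$ be the finite matrix that
counts these transitions between pairings. Its entries are non-negative integers
and its row sums are $L-1$. Since $\sum_k(-1)^kn^{-k-1}T^k=(n+T)^{-1}$, formula
\eqref{eq:Zrec} expresses $Z_\varphi$ as a $\mathbb Q(n)$-linear combination of
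finitely many of the $Z_{\varphi_\q}$. The claim follows by induction.
\end{proof}

\section{Open problems}

\begin{enumerate}
\item The formula of \cite{MP24} for the orthogonal group is a series in
$(n-1)^{-1}$. Can it be proved by the same induction, with level arcs that may
also end on ascending strands?
\item Magee and Puder ask whether $\MCG(f)$ always has finite homological type.
Our argument does not decide this for compressible pairs, because $\A$ may then
have infinitely many orbits of simplices.
\end{enumerate}

\begin{thebibliography}{BBM10}
\small
\bibitem[Aro50]{Aro50} N. Aronszajn, \emph{Theory of reproducing kernels},
Trans. Amer. Math. Soc. 68 (1950), 337--404.
\bibitem[BBM10]{BBM10} M. Bestvina, K.-U. Bux and D. Margalit, \emph{The
dimension of the Torelli group}, J. Amer. Math. Soc. 23 (2010), 61--105.
\bibitem[Bro82]{Bro82} K. S. Brown, \emph{Cohomology of Groups}, Graduate Texts
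in Mathematics 87, Springer, 1982.
\bibitem[CG86]{CG86} J. Cheeger and M. Gromov, \emph{$L_2$-cohomology and group
cohomology}, Topology 25 (1986), 189--215.
\bibitem[CM17]{CM17} B. Collins and S. Matsumoto, \emph{Weingarten calculus via
orthogonality relations: new applications}, arXiv:1701.04493.
\bibitem[Cul81]{Cul81} M. Culler, \emph{Using surfaces to solve equations in free
groups}, Topology 20 (1981), 133--145.
\bibitem[Eps66]{Eps66} D. B. A. Epstein, \emph{Curves on 2-manifolds and
isotopies}, Acta Math. 115 (1966), 83--107.
\bibitem[FM12]{FM12} B. Farb and D. Margalit, \emph{A Primer on Mapping Class
Groups}, Princeton University Press, 2012.
\bibitem[Geo08]{Geo08} R. Geoghegan, \emph{Topological Methods in Group Theory},
Graduate Texts in Mathematics 243, Springer, 2008.
\bibitem[GW09]{GW09} R. Goodman and N. Wallach, \emph{Symmetry, Representations,
and Invariants}, Graduate Texts in Mathematics 255, Springer, 2009.
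\bibitem[Har85]{Har85} J. Harer, \emph{Stability of the homology of the mapping
class groups of orientable surfaces}, Ann. of Math. 121 (1985), 215--249.
\bibitem[Hat08]{Hat08} A. Hatcher, \emph{The cyclic cycle complex of a surface},
arXiv:0806.0326.
\bibitem[L\"uc02]{Luc02} W. L\"uck, \emph{$L^2$-Invariants: Theory and
Applications to Geometry and $K$-Theory}, Springer, 2002.
\bibitem[MP19]{MP19} M. Magee and D. Puder, \emph{Matrix group integrals,
surfaces, and mapping class groups I: $\U(n)$}, Invent. Math. 218 (2019),
341--411; arXiv:1802.04862.
\bibitem[MP24]{MP24} M. Magee and D. Puder, \emph{Matrix group integrals,
surfaces, and mapping class groups II: $\mathrm O(n)$ and $\mathrm{Sp}(n)$},
Math. Ann. 388 (2024), 1437--1494.
\bibitem[Nov08]{Nov08} J. Novak, \emph{Complete homogeneous symmetric polynomials
in Jucys--Murphy elements and the Weingarten function}, arXiv:0811.3595.
\bibitem[Sam80]{Sam80} S. Samuel, \emph{$U(N)$ integrals, $1/N$, and the
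De Wit--'t Hooft anomalies}, J. Math. Phys. 21 (1980), 2695--2703.
\bibitem[Wei78]{Wei78} D. Weingarten, \emph{Asymptotic behavior of group
integrals in the limit of infinite rank}, J. Math. Phys. 19 (1978), 999--1001.
\end{thebibliography}

\end{document}
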